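\documentclass[11pt]{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\renewcommand{\hat}{\widehat}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\SRF}{\mathrm{SRF}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}

\title{A short proof of the super-resolution limit of ESPRIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The ESPRIT algorithm locates the $S$ atoms of a measure on the circle from $M+1$ noisy Fourier coefficients. Li, Liao and Fannjiang bounded its error by singular values of Vandermonde matrices, with one estimate for moderate noise and another for small noise. For a support made of separated clumps of at most $\lambda$ atoms, they deduced a small-noise error of order $\SRF^{2\lambda-2}\times{\rm Noise}$, where $\SRF$ is the super-resolution factor. We give a short, elementary proof of these theorems, including the Vandermonde estimate on which they rest. Both noise regimes follow from one inequality, which has smaller constants and no hypothesis on the noise. The proof keeps a similarity identity of Huang and Liu and replaces the steps around it by a triangle inequality, an entrywise comparison of two triangular matrices, and an explicit product of polynomials.
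\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

In array processing and in imaging, one often has to locate finitely many point sources from a band of their Fourier coefficients. With $M+1$ consecutive coefficients, the task becomes ill conditioned once the smallest distance $\Delta$ between sources drops below $1/M$. The super-resolution factor $\SRF=1/(M\Delta)$ measures how far below this scale the sources lie.

ESPRIT \cite{RK} estimates the locations by a singular value decomposition followed by a small eigenvalue problem. Li, Liao and Fannjiang \cite{LLF} explained its behavior for large $\SRF$. Their main result has two forms: an error bound for arbitrary supports in terms of Vandermonde matrices \cite[Theorem 1]{LLF}, and its specialization to separated clumps \cite[Theorem 3]{LLF}.\footnote{We follow the numbering of the arXiv versions of \cite{LLF} and \cite{LL}.} The proof uses Wedin's theorem, canonical bases, a perturbation theorem for pseudoinverses, the Bauer--Fike and Gershgorin theorems, an uncertainty principle, and a singular value estimate quoted from \cite{LL}. The purpose of this paper is to prove both forms with much less.

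\subsection{Contributions and outline}

Section \ref{secesprit} fixes notation and recalls the algorithm.

In Section \ref{secrobust}, we state one error bound that is valid for every support and every noise vector (Theorem \ref{thmmain}). It contains both parts of \cite[Theorem 1]{LLF}, with their constants (Corollary \ref{cor1}).

In Section \ref{secsingular}, we bound the smallest singular value of a Vandermonde matrix with clumped nodes by writing down a left inverse (Theorem \ref{thmsin}). Substitution into Theorem \ref{thmmain} gives both parts of \cite[Theorem 3]{LLF}, without their noise conditions and without their factor $4^S$ (Theorem \ref{thmesprit} and Corollary \ref{cor2}).

The proofs are in Appendix \ref{secproofs}. Beyond basic facts about norms and singular values, they use three textbook results \cite{HJ}:
\begin{itemize}
\item a truncated SVD is a best approximation of at most its rank in the spectral norm;
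\item every square matrix is unitarily similar to an upper triangular one (Schur);
\item every doubly stochastic matrix is a convex combination of permutation matrices (Birkhoff).
\end{itemize}

\subsection{Related work}

Deterministic bounds for ESPRIT before \cite{LLF} appear in \cite{AB,F}. Later papers treat multiple snapshots \cite{LZGL} and large random noise \cite{DELZ}.

The closest work, and the simplest earlier analysis that we know, is that of Huang and Liu \cite{HL}. They choose a basis of the estimated signal space near the Vandermonde matrix, and observe that in this basis the ESPRIT matrix is a perturbation of a diagonal matrix. The identity \eqref{eqidentity} below is theirs, and so is the discovery that the exponent $2\lambda-2$ persists for moderate noise. Our proof differs from theirs in the other three steps.

First, they construct the basis through a perturbation estimate for the right singular space and the inversion of an auxiliary matrix \cite[Lemma 2.3]{HL}. We multiply the truncated Hankel matrix by a fixed right inverse, so that the triangle inequality suffices. (A related choice, the projection of the Vandermonde matrix onto the estimated space, is used for Gaussian noise in \cite[Appendix A]{HL}.)

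Second, they match eigenvalues by \cite[Chapter IV, Theorem 3.3]{SS}, which combines the Bauer--Fike theorem with a continuity argument and costs a factor $2S-1$. To reach the factor $\sqrt S$ of \cite[Theorem 1(b)]{LLF} in this way, one would add a separate small-noise case. Our Lemma \ref{lemmatch} gives $\sqrt S$ directly. It is a unitary counterpart of a theorem of Kahan on nearly Hermitian matrices \cite{K}, and its proof ends with the argument of Hoffman and Wielandt \cite{HW}.

Third, both \cite{LLF} and \cite{HL} take their Vandermonde estimates from other papers, whereas we prove ours. The use of interpolation, with dilated Lagrange factors inside a clump and a localized kernel, is due to Li and Liao \cite{LL}. Factors whose degree is adapted to the distance between nodes appear in \cite{Li1}. The laborious part is to control the other clumps. This is done by kernel decay and approximate interpolation in \cite{LL,KN}, and by reduction to estimates for well-separated nodes in \cite{Li2}. We instead cancel each distant node exactly by a trinomial with nonnegative coefficients. Such trinomials are classical, and they cost nothing in norm. Our condition on the distance between clumps covers that of \cite{LLF}, but it is more restrictive than that of \cite{HL}.

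\section{Review of ESPRIT}
\label{secesprit}

Let $\mu=\sum_{j=1}^S x_j\delta_{\omega_j}$ have distinct atoms $\Omega=\{\omega_j\}_{j=1}^S$ in $\T=\R/\Z$ and complex amplitudes with $x_{\min}:=\min_j|x_j|>0$. Write $|\omega|_\T$ for the distance from $\omega$ to $\Z$, and put
\[
\Delta:=\min_{j\ne k}|\omega_j-\omega_k|_\T,\qquad z_j:=e^{-2\pi i\omega_j},\qquad D:=\diag(z_1,\dots,z_S).
\]
The Vandermonde matrix $\Phi_N:=(z_j^k)_{0\le k\le N,\,1\le j\le S}$ has rank $S$ when $N+1\ge S$. The data are
\[
y=y^0+\eta\in\C^{M+1},\qquad y^0=\Phi_Mx,
\]
where $\eta$ is arbitrary. We denote the spectral norm by $\|\cdot\|_2$, the Frobenius norm by $\|\cdot\|_F$, the $S$-th largest singular value by $\sigma_S(\cdot)$, and the pseudoinverse by $\dagger$.

Fix an integer $L$ with
\begin{equation}
\label{eqL}
S\le L\le M+1-S.
\end{equation}
For a matrix $X$ with $L+1$ rows, $X_0$ consists of its first $L$ rows and $X_1$ of its last $L$ rows. For $v\in\C^{M+1}$, let $\calH(v):=(v_{k+l})_{0\le k\le L,\,0\le l\le M-L}$ be its Hankel matrix. Comparing entries shows that
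\begin{equation}
\label{eqfact}
\calH(y^0)=\Phi_LB,\qquad B:=\diag(x_1,\dots,x_S)\,\Phi_{M-L}^T,
\end{equation}
and that
\begin{equation}
\label{eqshift}
(\Phi_L)_0=\Phi_{L-1},\qquad (\Phi_L)_1=\Phi_{L-1}D.
\end{equation}

Given $y$, $S$ and $L$, ESPRIT takes three steps.
\begin{enumerate}
\item Let the columns of $\hat U\in\C^{(L+1)\times S}$ be $S$ leading left singular vectors of $\calH(y)$.
\item Find the eigenvalues $\xi_1,\dots,\xi_S$ of $\hat\Psi:=\hat U_0^\dagger\hat U_1$, with multiplicity.
\item Return $\hat\Omega=\{\hat\omega_j\}_{j=1}^S$, where $\hat\omega_j:=-\arg(\xi_j)/(2\pi)$.
\end{enumerate}
Ties among singular values, and the value of $\arg 0$, may be settled in any way. The error is the matching distance
\[
\md(\Omega,\hat\Omega):=\min_\psi\max_j|\hat\omega_{\psi(j)}-\omega_j|_\T,
\]
where $\psi$ runs over the permutations of $\{1,\dots,S\}$.

\section{Robustness of ESPRIT}
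\label{secrobust}

The noise enters our estimates only through the ratio
\begin{equation}
\label{eqrho}
\rho:=\frac{\|\calH(\eta)\|_2}{x_{\min}\,\sigma_S(\Phi_{L-1})\,\sigma_S(\Phi_{M-L})}.
\end{equation}

\subsection{Perturbation of the matrix $D$}

As in \cite{HL}, we compare a conjugate of $\hat\Psi$ with the unitary matrix $D$. The proof is in Appendix \ref{apppsi}.

\begin{lemma}
\label{lempsi}
If \eqref{eqL} holds and $\rho\le1/10$, then $\hat\Psi$ is similar to a matrix $G$ with $\|G-D\|_2\le5\rho$.
\end{lemma}

\subsection{Matching the phases of the eigenvalues}

ESPRIT discards the moduli of the eigenvalues, so only their phases need to be matched. The next lemma, proved in Appendix \ref{appmatch}, does this with no separation between the $z_j$.

\begin{lemma}
\label{lemmatch}
Let $D=\diag(z_1,\dots,z_S)$ be unitary, and let $G\in\C^{S\times S}$ satisfy $\|G-D\|_2\le1/2$. Then the eigenvalues $\xi_1,\dots,\xi_S$ of $G$ are nonzero, and for some permutation $\psi$,
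\[
\sum_{j=1}^S\Big|\frac{\xi_{\psi(j)}}{|\xi_{\psi(j)}|}-z_j\Big|^2\le5\,\|G-D\|_F^2.
\]
\end{lemma}

\subsection{Stability in terms of Vandermonde matrices}

The two lemmas combine to give the following bound (see Appendix \ref{appmain}).

\begin{theorem}
\label{thmmain}
Suppose \eqref{eqL} holds. For every $\mu$ with $S$ atoms and every $\eta\in\C^{M+1}$,
\begin{equation}
\label{eqmain}
\md(\Omega,\hat\Omega)\le\frac{5\sqrt S\,\|\calH(\eta)\|_2}{x_{\min}\,\sigma_S(\Phi_{L-1})\,\sigma_S(\Phi_{M-L})}.
\end{equation}
\end{theorem}

The bounds of \cite{LLF} are expressed through the matrix $U\in\C^{(L+1)\times S}$ of leading left singular vectors of $\calH(y^0)$. Its columns are an orthonormal basis of the range of $\Phi_L$.

\begin{corollary}
\label{cor1}
In the setting of Theorem \ref{thmmain},
\[
\md(\Omega,\hat\Omega)
\le\frac{20\sqrt S\,\|\calH(\eta)\|_2}{x_{\min}\sigma_S^2(U_0)\sigma_S(\Phi_L)\sigma_S(\Phi_{M-L})}
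\le\frac{20\,S^2\sqrt{L+1}\,\|\calH(\eta)\|_2}{x_{\min}\sigma_S^2(U_0)\sigma_S^2(\Phi_L)\sigma_S(\Phi_{M-L})}.
\]
\end{corollary}

The first bound is the conclusion of \cite[Theorem 1(b)]{LLF}, and the second is that of \cite[Theorem 1(a)]{LLF}. There each is asserted under an upper bound on $\|\calH(\eta)\|_2$. Here they hold for all $\eta$.\footnote{The proof of \cite[Lemma 2(b)]{LLF}, on which part (b) relies, bounds the diagonal entries of a matrix $PEP^{-1}$ by $\|E\|_2$. That inequality fails for general $P$ and $E$: if $P=I+te_1e_2^*$ and $E=e_2e_1^*$, the first diagonal entry is $t$. Corollary \ref{cor1} confirms the theorem without this step.}

\section{Super-resolution limit of ESPRIT}
\label{secsingular}

It remains to estimate the singular values in \eqref{eqmain} from the geometry of $\Omega$.

\subsection{The minimum singular value of $\Phi_{L-1}$}

We use the model of \cite{LL,LLF}.

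\begin{assumption}[Separated clumps with parameters $(L,S,\alpha,\beta)$]
\label{clumps}
The set $\Omega$ has $S$ points and is partitioned into clumps $\Lambda_1,\dots,\Lambda_A$. Put $\lambda_a:=|\Lambda_a|$ and $\lambda:=\max_a\lambda_a$. We require that
\begin{enumerate}
\item every clump lies in an interval of length $1/L$;
\item $\Delta\ge\alpha/L$, where $\alpha>0$ and $(\lambda-1)\alpha<1$;
\item points of different clumps are at least $\beta/L$ apart.
\end{enumerate}
\end{assumption}

Our constants are as follows. Let $c_a:=\sqrt2$ if $\lambda_a=1$, and otherwise let
\begin{equation}
\label{eqca}
c_a:=\Big(2\lambda_a\sum_{j=1}^{\lambda_a}\ \prod_{\substack{1\le k\le\lambda_a\\ k\ne j}}\frac{1}{\kappa_a^2(j-k)^2}\Big)^{1/2},
\qquad
\kappa_a:=\frac{\pi}{L}\Big\lfloor\frac{L}{\lambda_a}\Big\rfloor\Big(1-\frac{\pi^2}{3\lambda_a^2}\Big)^{1/2}.
\end{equation}
For $L\ge S$ we have $\kappa_a\ge1/(2\lambda_a)$, so $c_a$ is bounded in terms of $\lambda_a$ alone. We keep this precise form to allow a comparison: the constant $C_a(\lambda_a,L)$ of \cite[Theorem 2.7]{LL}, the estimate quoted in \cite{LLF}, equals $\frac{20}{19}\sqrt{\lambda_a}\,c_a$, which exceeds $c_a$.

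\begin{theorem}
\label{thmsin}
Let $L\ge S$, and let $\Omega$ satisfy Assumption \ref{clumps} with
\begin{equation}
\label{eqsep}
\beta\ge4\lambda^2(1+\log S).
\end{equation}
Then
\[
\sigma_S(\Phi_{L-1})\ge\sqrt L\,\Big(\sum_{a=1}^A\big(c_a\alpha^{1-\lambda_a}\big)^2\Big)^{-1/2}.
\]
\end{theorem}

Here $\log$ is the natural logarithm. The proof is in Appendix \ref{appsin}.

\subsection{The error of ESPRIT for separated clumps}

Theorems \ref{thmmain} and \ref{thmsin} yield the next two statements (see Appendix \ref{appesprit}).

\begin{theorem}
\label{thmesprit}
Let $M=2L\ge2S$, and let $\Omega$ satisfy Assumption \ref{clumps} and \eqref{eqsep}. For every $\eta\in\C^{M+1}$,
\[
\md(\Omega,\hat\Omega)\le\frac{10\sqrt S}{x_{\min}M}\Big(\sum_{a=1}^A\big(c_a\alpha^{1-\lambda_a}\big)^2\Big)\|\calH(\eta)\|_2.
\]
\end{theorem}

\begin{corollary}
\label{cor2}
Let $M=2L\ge S^2$, and let $\Omega$ satisfy Assumption \ref{clumps} with $\beta\ge20S^{1/2}\lambda^{5/2}\alpha^{-1/2}$. Take any constants $C_a\ge c_a$, for instance those of \cite{LL}, and put $\Gamma:=\sum_a(C_a\alpha^{1-\lambda_a})^2$. For every $\eta\in\C^{M+1}$,
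\[
\md(\Omega,\hat\Omega)
\le\frac{40\sqrt S\,4^S}{x_{\min}M}\,\Gamma\,\|\calH(\eta)\|_2
\le\frac{80\,S^2\,4^S}{x_{\min}M}\,\Gamma^{3/2}\,\|\calH(\eta)\|_2.
\]
\end{corollary}

These are parts (b) and (a) of \cite[Theorem 3]{LLF}, with the noise conditions removed. When $\Delta=\alpha/L$ we have $\SRF=1/(2\alpha)$, and Theorem \ref{thmesprit} reads
\[
\md(\Omega,\hat\Omega)\lesssim\SRF^{2\lambda-2}\,\frac{\|\calH(\eta)\|_2}{x_{\min}M},
\]
with an implied constant that depends only on $S$.

\appendix

\section{Proofs of the lemmas and theorems}
\label{secproofs}

\subsection{Proof of Lemma \ref{lempsi}}
\label{apppsi}

\begin{proof}
Put $\sigma:=\sigma_S(\Phi_{L-1})$. The truncated SVD $\hat H:=\hat U\hat U^*\calH(y)$ is at least as close to $\calH(y)$ as the rank $S$ matrix $\calH(y^0)=\Phi_LB$ is. By the triangle inequality,
\[
\|\hat H-\Phi_LB\|_2\le2\|\calH(\eta)\|_2.
\]
By \eqref{eqL} and \eqref{eqfact}, $BB^\dagger=I$ and $\|B^\dagger\|_2\le1/(x_{\min}\sigma_S(\Phi_{M-L}))$. Multiplying by $B^\dagger$ therefore gives
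\[
W:=\hat HB^\dagger=\Phi_L+F,\qquad\|F\|_2\le2\rho\sigma.
\]
In particular, $\sigma_S(W_0)\ge\sigma-2\rho\sigma\ge4\sigma/5$.

By its definition, $W=\hat UR$ for an $S\times S$ matrix $R$. Since $W_0=\hat U_0R$ has rank $S$, so do $R$ and $\hat U_0$. Hence $W_0^\dagger=(W_0^*W_0)^{-1}W_0^*=R^{-1}\hat U_0^\dagger$, and $G:=W_0^\dagger W_1$ equals $R^{-1}\hat\Psi R$. By \eqref{eqshift},
\begin{equation}
\label{eqidentity}
G-D=W_0^\dagger(W_1-W_0D)=W_0^\dagger(F_1-F_0D).
\end{equation}
The right side has norm at most $4\rho\sigma/(4\sigma/5)=5\rho$.
\end{proof}

\subsection{Proof of Lemma \ref{lemmatch}}
\label{appmatch}

\begin{proof}
Choose a unitary $V$ such that $T:=VGV^*$ is upper triangular with diagonal $\xi_1,\dots,\xi_S$, and put $Z:=VDV^*$. As $Z$ is unitary and $\|T-Z\|_2\le1/2$, the matrix $T$ is invertible, and $T':=(T^*)^{-1}$ is lower triangular with $\|T'\|_2\le2$. From $T'-Z=T'(Z-T)^*Z$ we get $\|T'-Z\|_F\le2\|T-Z\|_F$.

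Let $\Theta:=\diag(\xi_k/|\xi_k|)$. \emph{Each entry of $\Theta$ lies on the segment joining the corresponding entries of $T$ and $T'$.} Indeed, off the diagonal one endpoint is $0$, and on the diagonal the endpoints are $|\xi_k|\Theta_{kk}$ and $|\xi_k|^{-1}\Theta_{kk}$. The distance to a fixed point is largest at an endpoint of a segment, so summing over all entries gives
\[
\|\Theta-Z\|_F^2\le\|T-Z\|_F^2+\|T'-Z\|_F^2\le5\|G-D\|_F^2.
\]
On the other hand,
\[
\|\Theta-Z\|_F^2=\|\Theta V-VD\|_F^2=\sum_{k,j}|V_{kj}|^2\,|\Theta_{kk}-z_j|^2.
\]
The matrix $(|V_{kj}|^2)$ is doubly stochastic. By Birkhoff's theorem, the last sum is a weighted average of the sums $\sum_j|\Theta_{\psi(j)\psi(j)}-z_j|^2$ over permutations $\psi$. One of these is at most the average.
\end{proof}

\subsection{Proof of Theorem \ref{thmmain} and Corollary \ref{cor1}}
\label{appmain}

\begin{proof}[Proof of Theorem \ref{thmmain}]
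The claim is that $\md(\Omega,\hat\Omega)\le5\sqrt S\rho$. If $\rho>1/10$, this holds because $\T$ has diameter $1/2$. Otherwise Lemma \ref{lempsi} gives a matrix $G$ with the eigenvalues of $\hat\Psi$ and $\|G-D\|_2\le5\rho\le1/2$. We have $\xi_k/|\xi_k|=e^{-2\pi i\hat\omega_k}$ and $|e^{-2\pi is}-e^{-2\pi it}|\ge4|s-t|_\T$. Thus Lemma \ref{lemmatch} yields
\[
\md(\Omega,\hat\Omega)\le\frac{\sqrt5}{4}\|G-D\|_F\le\sqrt S\,\|G-D\|_2\le5\sqrt S\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Write $\Phi_L=UX$ with $X\in\C^{S\times S}$. Then $\sigma_S(X)=\sigma_S(\Phi_L)$ and $\Phi_{L-1}=U_0X$, so
\[
\sigma_S(\Phi_{L-1})\ge\sigma_S(U_0)\,\sigma_S(\Phi_L).
\]
Since $0<\sigma_S(U_0)\le1$, the first inequality follows from \eqref{eqmain}. The second holds because $\sigma_S(\Phi_L)$ is at most the length $\sqrt{L+1}$ of a column of $\Phi_L$.
\end{proof}

\subsection{Proof of Theorem \ref{thmsin}}
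\label{appsin}

\begin{proof}
We construct polynomials $f_1,\dots,f_S$ of degree less than $L$ with $f_j(z_k)=\delta_{jk}$. Their coefficient vectors are the rows of a left inverse $K$ of $\Phi_{L-1}$. By Parseval's identity for normalized measure on the unit circle,
\begin{equation}
\label{eqdual}
\sigma_S^{-2}(\Phi_{L-1})\le\|K\|_F^2=\sum_{j=1}^S\|f_j\|_{L^2}^2.
\end{equation}
Fix $\omega_j\in\Lambda_a$ and write $d_k:=|\omega_k-\omega_j|_\T$. For each $k\ne j$ we choose a polynomial $g_k$ with $g_k(z_j)=1$ and $g_k(z_k)=0$.

\medskip\noindent
\emph{Nodes in the same clump.} These occur only if $L\ge\lambda_a\ge2$. Index the points of $\Lambda_a$ by $1,\dots,\lambda_a$ in their order along the interval, so that $|k-j|\alpha\le Ld_k\le1$. Put $q:=\lfloor L/\lambda_a\rfloor$ and
\[
g_k(z):=\frac{z^q-z_k^q}{z_j^q-z_k^q}.
\]
We have $0<\pi qd_k\le\pi/\lambda_a\le\pi/2$, and $\sin^2t\ge t^2(1-t^2/3)$ on $[0,\pi/2]$. Hence, on the unit circle,
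\[
|g_k|\le\frac1{\sin(\pi qd_k)}\le\frac1{\kappa_aLd_k}\le\frac1{\kappa_a\alpha|k-j|}.
\]

\medskip\noindent
\emph{Nodes in other clumps.} Put $\zeta:=z_k/z_j=e^{\pm2\pi id_k}$ and $m:=\lceil1/(2d_k)\rceil\le1/d_k$. The points $1,\zeta^{m-1},\zeta^m$ cut the circle into arcs of relative lengths $(m-1)d_k$, $d_k$ and $1-md_k$. None of these exceeds $1/2$, so the origin is a convex combination $p_0+p_1\zeta^{m-1}+p_2\zeta^m$ of the three points. Take
\[
g_k(z):=p_0+p_1(z/z_j)^{m-1}+p_2(z/z_j)^m.
\]
Then $|g_k|\le1$ on the unit circle and $\deg g_k\le1/d_k$.

Each of these nodes lies in a shell $n\beta/L\le d_k<(n+1)\beta/L$ with $n\ge1$. A shell is covered by two arcs that each meet at most one clump, so it holds at most $2\lambda$ nodes. At most $S$ shells are occupied. By \eqref{eqsep},
\[
\sum_{\omega_k\notin\Lambda_a}\deg g_k\le\frac{2\lambda L}{\beta}\sum_{n=1}^S\frac1n\le\frac{L}{2\lambda}\le\frac{L}{2\lambda_a}.
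\]

\medskip\noindent
\emph{The product.} With $N:=\lceil L/(2\lambda_a)\rceil$, define
\[
f_j(z):=\Big(\frac1N\sum_{l=0}^{N-1}(z/z_j)^l\Big)\prod_{k\ne j}g_k(z).
\]
Then $f_j(z_k)=\delta_{jk}$ and $\deg f_j\le(N-1)+(\lambda_a-1)L/\lambda_a+L/(2\lambda_a)<L$. The first factor has squared $L^2$ norm $1/N\le2\lambda_a/L$. Bounding the other factors pointwise,
\[
\|f_j\|_{L^2}^2\le\frac{2\lambda_a}{L}\prod_{\substack{1\le k\le\lambda_a\\ k\ne j}}\frac1{\kappa_a^2\alpha^2(k-j)^2}.
\]
By \eqref{eqca}, the right sides sum over $\omega_j\in\Lambda_a$ to $(c_a\alpha^{1-\lambda_a})^2/L$. Now sum over $a$ and apply \eqref{eqdual}.
\end{proof}

\subsection{Proof of Theorem \ref{thmesprit} and Corollary \ref{cor2}}
\label{appesprit}

\begin{proof}[Proof of Theorem \ref{thmesprit}]
Adding a row cannot decrease $\sigma_S$, so $\sigma_S(\Phi_{M-L})=\sigma_S(\Phi_L)\ge\sigma_S(\Phi_{L-1})$. Insert Theorem \ref{thmsin} into \eqref{eqmain}.
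\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
An even integer $M\ge S^2$ is at least $2S$. Different clumps are at least $\Delta$ apart, so Assumption \ref{clumps} also holds with $\beta':=\max(\alpha,\beta)$ in place of $\beta$. If $\lambda\ge2$, then $\alpha<1$ and $\beta'\ge20S^{1/2}\lambda^{5/2}$. If $\lambda=1$, then $\beta'\ge(\alpha\beta^2)^{1/3}\ge(400S)^{1/3}$. In both cases
\[
\beta'\ge7\lambda^2S^{1/3}\ge4\lambda^2(1+\log S),
\]
where the last step uses $\log t\le t/e$ at $t=(eS)^{1/3}$ and $12e^{-2/3}<7$. So Theorem \ref{thmesprit} applies and gives the first inequality. Theorem \ref{thmsin} gives $L/\Gamma\le\sigma_S^2(\Phi_{L-1})\le L$. Hence $\Gamma\ge1$, which gives the second.
\end{proof}

\end{document}
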